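\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\oOm}{\overline{\Omega}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}

\title[Transport equation by a single measurement]
{Inverse coefficient problems for a transport equation by a single measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of the vector field $H$ in
$\pa_tu+H(x)\cdot\nabla u+p(x)u=0$, on a bounded domain of $\R^n$, from the
values of $u$ on part of the boundary. Earlier results for general $H$ use at
least $n$ initial values. We show that one explicit $C^1$ initial value is
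enough. It gives Lipschitz stability, locally or globally, without a priori
bounds on the solution, without inflow data, and with $p$ unknown in a given
compact set. We also determine how regular such data can be. For $C^1$ fields
and fewer than $n$ initial values of class $C^{1,\alpha}$, $1/2\le\alpha<1$,
the best stability exponent is exactly $1/(2\alpha)$. In $C^{1,1}$ uniqueness
is possible but stability fails, and in $C^2$ uniqueness fails.
\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $n\ge2$, $T>0$, and $\Om$ is a smooth bounded domain of $\R^n$ with
outward unit normal $\nu$. Given $H\in (C^1(\oOm))^n$, $p\in C(\oOm)$ and
$a\in C^1(\oOm)$, we consider
\begin{gather}
\pa_tu+H(x)\cdot\nabla u+p(x)u=0\quad\mbox{in }\Om\times(0,T),\tag{1.1}\\
u(x,0)=a(x),\quad x\in\Om.\tag{1.2}
\end{gather}
A solution is a function $u$ with $u,\pa_tu\in C(\oOm\times[0,T])$ which
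satisfies (1.2) and $\frac{d}{dt}u(x(t),t)=-p(x(t))u(x(t),t)$ along every
trajectory $\dot x=H(x)$ in $\oOm$. This includes all $C^1$ solutions.
Solutions always exist, as one sees by extending $H,p,a$ to $\R^n$. Since no
inflow values are prescribed, they need not be unique, and $u(H,p,a)$ stands
for any one of them.

\head{Inverse coefficient problem.}
Let $\Gamma$ be a relatively open subset of $\pa\Om$. Choose as few initial
values $a$ as possible so that the data $u(H,p,a)|_{\Gamma\times(0,T)}$
determine $H$ stably.
\medskip

Cannarsa, Floridia, G\"olgeleyen and Yamamoto \cite[Theorem 1]{CFGY} treat
this problem with $p$ known and with $n$ initial values whose gradients are
linearly independent. Assuming a bound on $\pa_t\nabla u$, they prove H\"older
stability, with some exponent $\theta\in(0,1)$, near an outflow point
$x_0\in\Gamma$. Since $H$ has $n$ components, repeated measurements are
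regarded as necessary in \cite{CFGY} and \cite{GY}. We prove that one
measurement suffices, with $\theta=1$.

We begin with the admissible coefficients. For $M,\delta_0>0$ let
$$
\HH=\{H\in (C^1(\oOm))^n;\ \max|H|+\max|\nabla H|\le M,\ \
|H|\ge\delta_0\mbox{ on }\oOm\}.
$$
Let $\PP$ be any compact subset of $C(\oOm)$, for instance a single function.
We fix a concave nondecreasing modulus of continuity $\omega\not\equiv0$
common to all $p\in\PP$.

For $H\in\HH$, let $\Om(H)$ be the set of $x\in\Om$ whose forward trajectory
first meets $\pa\Om$ before time $T$, at a point of $\Gamma$ where
$H\cdot\nu>0$. This open set is the region carried out through $\Gamma$ during
the observation. We compare fields which do not cross $\Gamma$ in opposite
directions:
\begin{equation}
(H_1\cdot\nu)(H_2\cdot\nu)\ge0\quad\mbox{on }\Gamma.\tag{1.3}
\end{equation}

Next we define the initial value. Let $N=3n-2$. Take unit vectors
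$e_1,\dots,e_N$, any $n$ of which are linearly independent, and put
$e_{k+N}=e_k$. Three hyperplanes contain at most $N-1$ of these vectors. Hence,
by compactness, there is $\kappa\in(0,1]$ such that, for all
$w_1,w_2,w_3\in\R^n$, any $N$ consecutive indices include a $k$ with
\begin{equation}
|e_k\cdot w_i|\ge\kappa|w_i|,\quad i=1,2,3.\tag{1.4}
\end{equation}
Fix $\alpha\in[\frac12,1)$ and $\La$ with $\La^{1-\alpha}\ge10^4\kappa^{-3}$.
Put $A_k=\La^{-\alpha k}$ and choose frequencies such that
\begin{equation}
\la_1\ge\La,\qquad\la_{k+1}\ge\La\la_k,\qquad
\omega(1/\la_k)/A_k\to0.\tag{1.5}
\end{equation}
Our initial value is the positive $C^1$ function
\begin{equation}
a=\exp b,\qquad
b(x)=\sum_{k=1}^\infty\frac{A_k}{\la_k}\sin(\la_k\,e_k\cdot x).\tag{1.6}
\end{equation}
If $\PP$ is bounded in $C^{0,\beta}(\oOm)$ for some $\beta>\alpha$, we may take
$\la_k=\La^k$. Then $a$ depends only on $n$ and $\alpha$. It belongs to
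$C^{1,\alpha}$, because $\sum_kA_k\min\{2,\La^ks\}\le Cs^\alpha$.

\head{Theorem 1 (stability by a single measurement).}
{\it Let $a$ be given by {\rm(1.6)} and let $D\subset\Om$ be a Lipschitz
domain. There is $C>0$ such that
$$
\|H_1-H_2\|_{L^{4\alpha}(D)}\le
C\|\pa_tu(H_1,p_1,a)-\pa_tu(H_2,p_2,a)\|_{L^2(\Gamma\times(0,T))}^{1/(2\alpha)}
$$
for all $p_1,p_2\in\PP$ and all $H_1,H_2\in\HH$ satisfying {\rm(1.3)} and
\begin{equation}
|D\setminus\Om(H_1)|=0.\tag{1.7}
\end{equation}
In particular, $\alpha=\frac12$ gives Lipschitz stability in $L^2(D)$. The
constant depends only on $\Om,D,T,M,\delta_0,\PP$ and $a$.}
\medskip

We point out three special cases.

In the setting of \cite{CFGY} we have $p_1=p_2$ and
$H_j(x_0)\cdot\nu(x_0)>\delta_0$. Then (1.3) holds after replacing $\Gamma$ by
a fixed small neighbourhood of $x_0$ in $\Gamma$, and (1.7) holds when $D$ is
the intersection of $\Om$ with a fixed small ball centred at $x_0$. So we
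obtain the estimate of \cite[Theorem 1]{CFGY} with one initial value, with
$\theta=1$, and with no bound on $\pa_t\nabla u$.

If all trajectories of $H_1$ reach $\pa\Om$ before time $T$ and $\Gamma$
contains $\{H_1\cdot\nu>0\}$, then $D=\Om$ is allowed. Indeed, by Sard's
theorem the points whose trajectories meet $\pa\Om$ tangentially form a null
set. No convexity of $\Om$ is needed.

The conservation law $\pa_tu+\operatorname{div}(uH)=0$ is covered when $H$
also ranges over a bounded subset of $C^{1,\beta}$, $\beta>0$, since we may
take $p_j=\operatorname{div}H_j$.

\head{Corollary (uniqueness by a single measurement).}
{\it Let $p_1,p_2\in\PP$ and let $H_1,H_2\in\HH$ satisfy {\rm(1.3)}. If
$u(H_1,p_1,a)=u(H_2,p_2,a)$ on $\Gamma\times(0,T)$, then $H_1=H_2$ and
$p_1=p_2$ in $\Om(H_1)$.}
\medskip

For Lipschitz $p$, all $n+1$ coefficients depend on the one measurement in a
Lipschitz way.

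\head{Theorem 2 (simultaneous stability for $H$ and $p$).}
{\it Let $\PP=\{p;\ \|p\|_{C^{0,1}(\oOm)}\le M\}$, $\alpha=\frac12$ and
$\la_k=\La^k$. Under the assumptions of Theorem 1,
\begin{align*}
&\|H_1-H_2\|_{L^2(D)}+\|p_1-p_2\|_{L^2(D)}\\
&\qquad\le
C\|\pa_tu(H_1,p_1,a)-\pa_tu(H_2,p_2,a)\|_{L^2(\Gamma\times(0,T))}.
\end{align*}}

While \cite{CFGY} admits any $n$ initial values with independent gradients,
our initial value has a special form and limited smoothness. The next theorem
shows that the limit on smoothness cannot be avoided.

\head{Theorem 3 (optimality).}
{\it Let $H_1$ be constant with $\delta_0<|H_1|<M$, let $B\Subset\Om$ be a
ball, and let $a_1,\dots,a_m$ be any initial values with $m<n$. Write
$$
d(H_2)=\sum_{k=1}^m\|\pa_tu(H_1,0,a_k)-\pa_tu(H_2,0,a_k)\|
_{L^2(\pa\Om\times(0,T))}.
$$
In {\rm(i)--(iii)} the fields belong to $\HH$ and equal $H_1$ outside $B$, and
the solutions are suitable $C^1$ solutions.

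{\rm(i)} If all $a_k\in C^{1,\alpha}(\oOm)$, $0<\alpha<1$, then for small
$\ep>0$ there are fields $H_2^\ep$ with $\|H_1-H_2^\ep\|_{L^2(B)}\ge c\ep$ and
$d(H_2^\ep)\le C\ep^{2\alpha}$, where $c,C>0$ do not depend on $\ep$.

{\rm(ii)} If all $a_k\in C^{1,1}(\oOm)$ and $M$ is large enough, depending on
$H_1,B$ and the $a_k$, then there are fields $H_2^\ep$ with
$\|H_1-H_2^\ep\|_{L^2(B)}\ge c>0$ and $d(H_2^\ep)\to0$.

{\rm(iii)} If all $a_k\in C^2(\oOm)$, there is $H_2\ne H_1$ with $d(H_2)=0$.

{\rm(iv)} On the other hand, there is a positive $a\in C^{1,1}(\oOm)$ for which
the Corollary holds for all $M,\delta_0$ and all $p_1,p_2\in C^1(\oOm)$.}
\medskip

Thus the exponent $1/(2\alpha)$ is optimal, and $C^{1,1/2}$ is the exact
H\"older threshold for Lipschitz stability with fewer than $n$ measurements.
The following example concerns the other hypotheses.

\head{Example.}
(a) Let $a\in C^{1,\alpha}(\oOm)$ be positive and put
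$p_j=-H_j\cdot\nabla\log a\in C^{0,\alpha}(\oOm)$. Then $u=a(x)$ solves (1.1)
for both $j$. So the condition $\beta>\alpha$ after (1.6) cannot be relaxed to
$\beta=\alpha$.

(b) Let $\Om$ be a ball, $p=0$, $H_1=-H_2=w$ constant, and
$\overline\Gamma\subset\{w\cdot\nu>0\}$. Take $u_1=a(x-tw)$ and
$u_2=\tilde a(x+tw)$, where $\tilde a$ is a $C^1$ extension of $a|_{\oOm}$ with
$$
\tilde a(y+tw)=a(y-tw)+\chi(t/\ep)\big(a(y+tw)-a(y-tw)\big),
\quad y\in\Gamma,\ t\ge0.
$$
Here $\chi\in C_0^\infty(\R)$ equals $1$ near $0$. Then
$\|\pa_t(u_1-u_2)\|_{L^2(\Gamma\times(0,T))}=O(\sqrt\ep)$. So (1.3) cannot be
omitted from Theorem 1.
\medskip

Most stability results for (1.1) rest on the Carleman method of Bukhgeim and
Klibanov \cite{BK}. Gaitan and Ouzzane \cite{GO} and G\"olgeleyen and Yamamoto
\cite{GY} recover $p$ when $H$ is known, and Cannarsa, Floridia and Yamamoto
\cite{CFY} recover sources and initial values for a wider class of known
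fields. In \cite{GY} one measurement also determines a gradient field in the
conservation law; there the unknown is one scalar function with known Cauchy
data. For a general principal part, Floridia and Takase \cite{FT1} obtain
global Lipschitz stability for $H$ and a coefficient of $\pa_tu$. They use
$n+1$ measurements, common inflow data, a priori bounds on solutions and
regularity of the travel time. Their local version without inflow data
\cite{FT2} is of H\"older type. With interior data, Botvinick-Greenhouse and
Yang \cite{BY} determine a vector field from more than $2n+1$ generic
densities. We know of no earlier result in which one boundary measurement
determines a general $H$.

The idea of packing infinitely many experiments into one input is known for
other equations; see Helin, Lassas and Oksanen \cite{HLO}, Kian, Li, Liu and
Yamamoto \cite{KLLY}, and Feizmohammadi and Kian \cite{FK}. In Theorem 3 (iv)
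we borrow from \cite{HLO} the labelling of singularities by rapidly decreasing
weights. We work along characteristics, a classical approach to such problems
(Romanov \cite[Chapter 5]{Ro}). Each term of (1.6) is a grating which converts
one component of the velocity into a frequency in time, as in optical velocity
sensing \cite{At}. We isolate one term from the lower and higher frequencies as
is customary for Weierstrass functions (see \cite{Ha}).

Relative to \cite{CFGY}, \cite{FT1} and \cite{FT2}, the main gains are:
\begin{itemize}
\item one measurement in every dimension, for $H$ and $p$ together;
\item a Lipschitz estimate from that measurement, with no inflow data and no
a priori bound on solutions;
\item the exact relation between the regularity of the initial value and the
stability exponent.
\end{itemize}

Section 2 contains the estimates along curves and a lemma on trajectories which
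pass close to $\pa\Om$. Theorems 1, 2 and 3 are proved in Sections 3, 4 and 5.
Section 6 treats generic and smoother initial values.

\section{Key estimates along curves and a key lemma}

By $C$ and $c$ we denote positive constants depending only on the quantities
listed in Theorem 1 and on the constants $K,L$ below. We write $\MM f(x)$ for
the supremum of the averages of $|f|$ over balls (or intervals) containing $x$,
with $f$ extended by zero. We use the Hardy--Littlewood inequality
$\|\MM f\|_{L^s}\le C\|f\|_{L^s}$, $1<s<\infty$, and the Vitali covering lemma
\cite[Chapter I]{St}.

Consider two $C^{1,1}$ curves $\ga_1,\ga_2$ in $\R^n$ and a real function $q$,
defined on a compact interval, such that
\begin{equation}
\delta_0\le|\dot\ga_j|\le K,\qquad|\ddot\ga_j|\le K,\qquad
|q(t)-q(s)|\le K\omega(|t-s|).\tag{2.1}
\end{equation}
Put $\xi=\ga_1-\ga_2$ and
\begin{equation}
g=\frac{d}{dt}\big(b(\ga_1)-b(\ga_2)\big)+q=\sum_{i\ge1}\dot F_i+q,\tag{2.2}
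\end{equation}
where
$F_i=A_i\la_i^{-1}\big(\sin(\la_ie_i\cdot\ga_1)-\sin(\la_ie_i\cdot\ga_2)\big)$.
From (1.5) we have $\sum_iA_i\le1$ and
\begin{gather}
\sum_{i>k}A_i\le2\La^{-\alpha}A_k,\qquad
\sum_{i<k}A_i\la_i^s\le2\La^{\alpha-s}A_k\la_k^s\quad(s=1,2),\tag{2.3}\\
\la_k^{-1}+\omega(\la_k^{-1})=o(A_k)\quad\mbox{as }k\to\infty.\tag{2.4}
\end{gather}

The first estimate says that the scalar function $g$ controls the velocity
vector up to its sign.

\head{Proposition 1.}
{\it Assume {\rm(2.1)} on an interval $I$. Suppose that
$|\dot\ga_1(t_0)\pm\dot\ga_2(t_0)|\ge\ep$ for both signs at some $t_0\in I$,
and that $0<|I|\le\kappa\ep/(4K)$. Then}
$$
\frac1{|I|}\int_I|g|\,dt\ge c\,(\ep|I|)^\alpha.
$$

\head{Proof. First Step: Choice of a frequency.}
By symmetry we may assume $V:=|\dot\ga_1(t_0)|\ge|\dot\ga_2(t_0)|$. Then
$\ep\le2V$ and $\ep|I|\le K$. Let $R$ be a large number, fixed at the end of
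the proof; until then, constants do not depend on $R$. By (1.4) there is $k$
with
\begin{equation}
\frac{R}{\ep|I|}\le\La^k<\frac{\La^NR}{\ep|I|}\tag{2.5}
\end{equation}
such that $e=e_k$ satisfies $|e\cdot\dot\ga_1|\ge\kappa V$ and
$|e\cdot(\dot\ga_1\pm\dot\ga_2)|\ge\kappa\ep$ at $t_0$. Since
$K|I|\le\kappa\ep/4\le\kappa V/2$, on all of $I$ we have
\begin{equation}
|\dot\ga_j|\le2V,\qquad|e\cdot\dot\ga_1|\ge\frac{\kappa V}2,\qquad
|e\cdot(\dot\ga_1\pm\dot\ga_2)|\ge\frac{\kappa\ep}2.\tag{2.6}
\end{equation}
Put $\la=\la_k\ge\La^k$, $\phi_j=\la e\cdot\ga_j$ and
$\psi=(e\cdot\dot\ga_1)\cos\phi_1$, so that $|\psi|\le2V$. The phase $\phi_1$
is monotone. We call $J\subset I$ a period if $\phi_1$ changes by exactly
$2\pi$ on $J$. In that case
$$
\int_J\psi\,dt=0,\qquad
|J|\le\frac{4\pi}{\kappa V\la}\le\frac{8\pi|I|}{\kappa R}.
$$
For large $R$ there is thus an interval $I'\subset I$ with $|I'|\ge|I|/2$
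which is a union of consecutive periods.

\head{Second Step: Testing $g$ against $\psi$.}
We have
$$
\dot F_k\psi=\frac{A_k}2\Big\{(e\cdot\dot\ga_1)^2(1+\cos2\phi_1)
-(e\cdot\dot\ga_1)(e\cdot\dot\ga_2)\sum_\pm\cos(\phi_1\pm\phi_2)\Big\}.
$$
The three oscillating terms in braces have the form $f\cos\phi$, where
$|f|+|\dot f|\le C$, $|\ddot\phi|\le C\la$ and, by (2.6),
$|\dot\phi|\ge\kappa\la\ep/2$. Integration by parts gives
$$
\Big|\int_{I'}f\cos\phi\,dt\Big|
\le C\Big(\frac{1+|I|}{\la\ep}+\frac{|I|}{\la\ep^2}\Big)
\le\frac C{\la\ep}\le\frac{C|I|}R.
$$
Therefore
\begin{equation}
\frac1{|I'|}\int_{I'}\dot F_k\psi\,dt
\ge A_k\Big(\frac{\kappa^2V^2}8-\frac CR\Big).\tag{2.7}
\end{equation}
For the higher frequencies, $|\dot F_i|\le4VA_i$ and (2.3) give
\begin{equation}
\Big|\psi\sum_{i>k}\dot F_i\Big|\le16\La^{-\alpha}V^2A_k.\tag{2.8}
\end{equation}
For the lower frequencies we use $|\ddot F_i|\le A_i(8V^2\la_i+2K)$. By (2.3)
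and the concavity of $\omega$, the oscillation of $q+\sum_{i<k}\dot F_i$ on a
period is at most
$$
64\pi\kappa^{-1}\La^{\alpha-1}VA_k+C\big(\la^{-1}+\omega(\la^{-1})\big).
$$
Since $\psi$ has mean zero on each period,
\begin{equation}
\begin{split}
&\frac1{|I'|}\Big|\int_{I'}\Big(q+\sum_{i<k}\dot F_i\Big)\psi\,dt\Big|\\
&\qquad\le128\pi\kappa^{-1}\La^{\alpha-1}V^2A_k
+C\big(\la^{-1}+\omega(\la^{-1})\big).
\end{split}\tag{2.9}
\end{equation}
As $\La^{-\alpha}\le\La^{\alpha-1}\le10^{-4}\kappa^3$, we have
$16\La^{-\alpha}+128\pi\kappa^{-1}\La^{\alpha-1}\le\kappa^2/16$. Hence
(2.7)--(2.9) imply
$$
\frac1{|I'|}\int_{I'}g\psi\,dt\ge
A_k\Big(\frac{\kappa^2\delta_0^2}{16}-\frac CR
-C\,\frac{\la^{-1}+\omega(\la^{-1})}{A_k}\Big).
$$
Because $\La^k\ge R/K$, (2.4) lets us fix $R$, independently of the curves, so
that the bracket is at least $\kappa^2\delta_0^2/32$. Finally
$A_k\ge c(\ep|I|)^\alpha$ by (2.5). \qed

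\head{Proposition 2.}
{\it There is $\ep_0\in(0,\delta_0]$ with the following property. Assume
{\rm(2.1)} on $[0,\ell]$, where $0<\ell\le T$, and suppose that $\xi(0)=0$ and
$|\dot\xi|\le\ep_0$.

{\rm(i)} If $|\dot\xi|\le L\ell$, then
$\int_0^\ell|\dot\xi|^{4\alpha}dt\le C\int_0^\ell|g|^2dt$.

{\rm(ii)} If $\la_k=\La^k$ for all $k$, then
$\int_0^\ell|\xi|^{2\alpha}dt\le C\int_0^\ell|g|^2dt$.}

\head{Proof.}
(i) We have $|\dot\ga_1+\dot\ga_2|\ge2\delta_0-|\dot\xi|\ge|\dot\xi|$. If
$\ep=|\dot\xi(t_0)|>0$, we apply Proposition 1 on a subinterval of $[0,\ell]$
which contains $t_0$ and has length $\ep\min\{\kappa/(4K),1/L\}$. This gives
$|\dot\xi(t_0)|^{2\alpha}\le C\MM g(t_0)$, and the maximal inequality
proves (i).

(ii) It suffices to show that $|\xi(t_0)|^\alpha\le C\MM g(t_0)$. Let
$\delta=|\xi(t_0)|>0$ and $V=|\dot\ga_1(t_0)|$. Note that $\delta\le\ep_0\ell$.
By (1.4) we choose $k$ such that $\la=\la_k$ and $e=e_k$ satisfy
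$$
\La^{-N}<\la\delta\le1,\qquad|e\cdot\xi(t_0)|\ge\kappa\delta,\qquad
|e\cdot\dot\ga_1(t_0)|\ge\kappa V.
$$
Here $k\to\infty$ uniformly as $\ep_0\to0$. Since
$6\pi/(\kappa V\la)\le C\delta\le C\ep_0\ell$, for small $\ep_0$ there is an
interval $I\subset[0,\ell]$ of length $6\pi/(\kappa V\la)$ containing $t_0$.
On $I$ we have $|\xi-\xi(t_0)|\le C\ep_0\delta$ and
$|\dot\ga_j-\dot\ga_1(t_0)|\le C\ep_0$. Put $\phi=\la e\cdot(\ga_1+\ga_2)/2$.
For small $\ep_0$ it follows that, on $I$,
$$
|\xi|\le2\delta,\quad|e\cdot\xi|\ge\frac{\kappa\delta}2,\quad
|\dot\ga_j|\le2V,\quad\frac{\kappa V\la}2\le|\dot\phi|\le2V\la.
$$
So $\phi$ takes three consecutive multiples of $\pi$ at times $t_1<t_2<t_3$ in
$I$, and $\pi/(2V\la)\le t_{j+1}-t_j\le2\pi/(\kappa V\la)$. Let
$\langle f\rangle$ be the average of $f$ over $[t_1,t_2]$ minus its average
over $[t_2,t_3]$.

We have $F_k=2A_k\la^{-1}\sin(\la e\cdot\xi/2)\cos\phi$ and
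$|\la e\cdot\xi/2|\le1$. Hence the values $F_k(t_j)$ alternate in sign and have
modulus at least $\kappa A_k\delta/4$. From $|F_i|\le A_i|\xi|$ and (2.3) we
get $\sum_{i>k}|F_i|\le\kappa A_k\delta/8$. Consequently
$$
\Big|\Big\langle\sum_{i\ge k}\dot F_i\Big\rangle\Big|
\ge\frac{\kappa A_k\delta}4\Big(\frac1{t_2-t_1}+\frac1{t_3-t_2}\Big)
\ge\frac{\kappa^2}{4\pi}VA_k\la\delta.
$$
For $i<k$, we differentiate $F_i$ twice and subtract the corresponding terms
for $\ga_1$ and $\ga_2$. This gives
$$
|\ddot F_i|\le A_i\big(2K+4V\ep_0\la_i+8V^2\delta\la_i^2\big).
$$
By (2.3) and $t_3-t_1\le4\pi/(\kappa V\la)$,
$$
\Big|\Big\langle q+\sum_{i<k}\dot F_i\Big\rangle\Big|
\le\frac{64\pi}\kappa\La^{\alpha-2}VA_k\la\delta
+C\big(\ep_0A_k+\la^{-1}+\omega(\la^{-1})\big).
$$
Now $64\pi\kappa^{-1}\La^{\alpha-2}\le\kappa^2/(8\pi)$ and
$V\la\delta\ge\delta_0\La^{-N}$. By (2.4), for small $\ep_0$ we obtain
$|\langle g\rangle|\ge cA_k\ge c\delta^\alpha$. Since
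$|\langle g\rangle|\le C|I|^{-1}\int_I|g|\,dt$, this proves (ii). \qed
\medskip

We turn to the geometry. Extend the fields in $\HH$ to $\R^n$ with uniformly
bounded $C^1$ norms. Fix a smooth function $\rho$ with bounded derivatives and
$|\nabla\rho|\le1$ which is positive in $\Om$, negative outside $\oOm$, and
equal to the signed distance to $\pa\Om$ near $\pa\Om$.

Let $\Phi_t$ be the flow of $H\in\HH$. For $y\in\pa\Om$ and $0<t<T$, put
$$
X(y,t)=\Phi_{-t}(y),\quad v(y)=H(y)\cdot\nu(y),\quad
r(y,t)=\inf_{0<s\le t}\frac{\rho(X(y,s))}s.
$$
The last quotient is the average of $-(H\cdot\nabla\rho)(X(y,\cdot))$ over
$[0,s]$, and it tends to $v(y)$ as $s\to0$. Hence $r$ is continuous, and
\begin{equation}
r(y,t)\le v(y),\qquad|r(y,t)-r(y',t)|\le C|y-y'|.\tag{2.10}
\end{equation}
Let $\Sigma=\{(y,t);\ r(y,t)>0\}$. If $(y,t)\in\Sigma$, the forward trajectory
of $X(y,t)$ first meets $\pa\Om$ at time $t$ and at the point $y$. So $X$ is
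injective on $\Sigma$. By Liouville's formula its Jacobian lies between
$cv(y)$ and $Cv(y)$. Thus $X$ is a $C^1$ diffeomorphism of $\Sigma$ onto an
open set, and we regard $r$ also as a function on $X(\Sigma)$. Note that
$\Om(H)=X(\Sigma\cap(\Gamma\times(0,T)))$.

The next lemma shows that few trajectories nearly graze $\pa\Om$.

\head{Lemma 1.}
{\it There is $s_0>0$ such that, for all $H\in\HH$, all balls $B$ of radius
$s\le s_0$ and all $\eta\in(0,s]$,}
$$
|\{x\in B\cap X(\Sigma);\ r(x)<\eta\}|\le C\eta s^{n-1}.
$$

\head{Proof.}
Let $\sigma\in(0,T)$ be a small constant. If $x=X(y,t)$ belongs to the set in
question, there is $t'\in[0,t)$ with
$$
0<\rho(\Phi_{t'}(x))<\eta(t-t').
$$
For an integer $0\le i\le T/\sigma$, consider the open set of those $x$ for
which $t'$ can be taken in $[i\sigma,(i+1)\sigma)$, and let $Z$ be its image
under $\Phi_{i\sigma}$. It suffices to prove $|Z|\le C\eta s^{n-1}$, and we may
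assume $Z\ne\emptyset$.

Take a ball $B'$ of radius $Cs$ containing the $2Ts$-neighbourhood of $Z$. All
points $\Phi_\theta(z)$ with $z\in B'$ and $0\le\theta\le2\sigma$ lie within
$C(s+\sigma)$ of one point $y_0\in\pa\Om$. Moreover $\nabla\Phi_\theta$
differs from the identity by $O(\sigma)$. With $\nu_0=\nu(y_0)$, and with
$s_0,\sigma$ small, we therefore have
\begin{equation}
\nu_0\cdot\nabla_z\big(\rho(\Phi_\theta(z))\big)\le-\tfrac12,
\qquad z\in B',\ 0\le\theta\le2\sigma.\tag{2.11}
\end{equation}
It follows that
$$
\tau(z)=\min\big\{2\sigma,\ \inf\{\theta\ge0;\ \rho(\Phi_\theta(z))\le0\}\big\}
$$
is nonincreasing in the direction $\nu_0$ in $B'$.

Let $z=\Phi_{i\sigma}(x)\in Z$, with $t,t'$ as above, and put
$\zeta=2\rho(\Phi_{t'}(x))<2Ts$. Then $\tau(z)=\min\{2\sigma,t-i\sigma\}$,
while (2.11) gives $\tau(z+\zeta\nu_0)\le t'-i\sigma$. Hence
$$
\tau(z)-\tau(z+\zeta\nu_0)\ge\min\{\sigma,t-t'\}
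\ge\frac\sigma T(t-t')\ge\frac{\sigma\zeta}{2T\eta}.
$$
Since $0\le\tau\le2\sigma$, disjoint segments $[z,z+\zeta\nu_0]$ on one line
have total length at most $4T\eta$. By the Vitali lemma, $Z$ meets each line
parallel to $\nu_0$ in a set of length at most $20T\eta$. As $Z\subset B'$,
Fubini's theorem finishes the proof. \qed

\section{Proof of Theorem 1}

We write $u_j=u(H_j,p_j,a)$ and $h=H_1-H_2$, and we define $X,v,r,\Sigma$ with
$H=H_1$. Put
$$
\mu(x)=\min\{r(x),\operatorname{dist}(x,\pa D)\},\quad x\in D\cap\Om(H_1),
$$
and $\mu=0$ on the rest of $D$. We first estimate $\min\{|h|,\mu\}$, and then
remove the truncation by Lemma 1.

\head{First Step: Reduction to curves.}
Fix $y\in\Gamma$ with $v=v(y)>0$. Let $\ga_j$ solve $\dot\ga_j=-H_j(\ga_j)$,
$\ga_j(0)=y$, so that $\ga_1=X(y,\cdot)$. Let $\ell\in[0,T]$ be the largest
number such that both curves stay in $\oOm$ on $[0,\ell]$. Then
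$$
u_j(y,t)=\exp\Big(b(\ga_j(t))-\int_0^tp_j(\ga_j(s))\,ds\Big),
\quad0\le t\le\ell.
$$
Thus $\pa_t\log u_1-\pa_t\log u_2$ is the function $g$ of (2.2), with
$q=p_2(\ga_2)-p_1(\ga_1)$, and (2.1) holds with $K=2(M+1)^2$. On $[0,\ell]$
the functions $u_j$, $1/u_j$ and $\pa_tu_j$ are uniformly bounded, so
$|g|\le C(|\pa_t(u_1-u_2)|+|u_1-u_2|)$. Since $u_1=u_2$ at $t=0$,
\begin{equation}
\int_0^\ell|g|^2dt\le CE(y),\qquad
E(y):=\int_0^T|\pa_t(u_1-u_2)(y,t)|^2dt.\tag{3.1}
\end{equation}

\head{Second Step: A lower bound for $\ell$.}
Let $S_y=\{t;\ (y,t)\in\Sigma,\ \ga_1(t)\in D\}$. We claim that
\begin{equation}
\ell\ge c\,\mu(\ga_1(t)),\quad t\in S_y.\tag{3.2}
\end{equation}
Write $\mu=\mu(\ga_1(t))$, so that $\mu\le v\le M$. Let $y'\in\pa\Om$ satisfy
$|y'-y|<c_1\mu$, with $c_1$ small. By (2.10) and the Lipschitz continuity of
the flow, $(y',t)\in\Sigma$ and $X(y',t)\in D$. If $y'$ were not in
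$\overline\Gamma$, then $X$ would map a neighbourhood of $(y',t)$ onto an open
subset of $D\setminus\Om(H_1)$, contrary to (1.7). Hence
$y'\in\overline\Gamma$. Since $v(y')>0$, (1.3) gives
$H_j(y')\cdot\nu(y')\ge0$ for $j=1,2$.

For $0\le s\le c\mu$, the point $y'\in\pa\Om$ nearest to $\ga_j(s)$ is of this
kind. Therefore
$$
\frac d{ds}\rho(\ga_j(s))=H_j(\ga_j(s))\cdot\nu(y')\ge-C|\rho(\ga_j(s))|.
$$
As $\rho(y)=0$, Gronwall's inequality gives $\rho(\ga_j(s))\ge0$. This proves
(3.2).

\head{Third Step: The estimate along one trajectory.}
We show that
\begin{equation}
v\int_{S_y}\min\{|h|,\mu\}^{4\alpha}(\ga_1(t))\,dt\le CE(y).\tag{3.3}
\end{equation}
Let $c_2=\min\{1/2,\ep_0/M\}$.

\head{Case 1: $|\dot\xi|\le c_2v$ on $[0,\ell]$.}
Taking $t=0$ gives $H_2(y)\cdot\nu(y)\ge v/2$. Hence
$\rho(\ga_j(s))\ge vs/2-Cs^2$, and so $\ell\ge cv$. Proposition 2 (i)
therefore applies, and $\int_0^\ell|\dot\xi|^{4\alpha}dt\le CE(y)$. Since
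$|h(\ga_1)|\le|\dot\xi|+C|\xi|$ and $\xi(0)=0$, we obtain
\begin{equation}
\int_0^\ell|h(\ga_1)|^{4\alpha}dt\le CE(y).\tag{3.4}
\end{equation}
Now let $t\in S_y$ with $t>\ell$. Then $\ga_1(\ell)\in\Om$, so
$\ga_2(\ell)\in\pa\Om$ by the maximality of $\ell$. Consequently
$$
\mu(\ga_1(t))\le\frac{\rho(\ga_1(\ell))}\ell\le\frac{|\xi(\ell)|}\ell
\le\Big(\frac1\ell\int_0^\ell|\dot\xi|^{4\alpha}ds\Big)^{1/(4\alpha)}.
$$
Using $\ell\ge cv$ again, we find
\begin{equation}
v\,\mu(\ga_1(t))^{4\alpha}\le CE(y).\tag{3.5}
\end{equation}
Together, (3.4) and (3.5) give (3.3).

\head{Case 2: $|\dot\xi|>c_2v$ somewhere on $[0,\ell]$.}
Put $\ep=c_2v$ and let $t_0$ be the first time at which $|\dot\xi|\ge\ep$. If
$t_0=0$, then $|\dot\ga_1+\dot\ga_2|(t_0)\ge v\ge\ep$ by (1.3). If $t_0>0$,
then $|\dot\xi(t_0)|=\ep\le\delta_0$, and so
$|\dot\ga_1+\dot\ga_2|(t_0)\ge2\delta_0-\ep\ge\ep$.

Let $t\in S_y$ and $\mu=\mu(\ga_1(t))\le v$. By (3.2), Proposition 1 applies on
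an interval $I\subset[0,\ell]$ of length $c\mu$ containing $t_0$. With (3.1)
and the Cauchy--Schwarz inequality, it yields
$$
E(y)\ge c|I|(\ep|I|)^{2\alpha}\ge cv^{2\alpha}\mu^{2\alpha+1}
\ge cv\mu^{4\alpha},
$$
because $2\alpha\ge1$. So (3.5) holds for every $t\in S_y$, and (3.3) follows.
\medskip

We integrate (3.3) in $y$ and change variables by $X$, whose Jacobian is at
most $Cv$. This gives
\begin{equation}
\int_D\min\{|h|,\mu\}^{4\alpha}dx
\le C\|\pa_t(u_1-u_2)\|^2_{L^2(\Gamma\times(0,T))}.\tag{3.6}
\end{equation}

\head{Fourth Step: Removal of the truncation.}
Since $D$ is a Lipschitz domain, there is $c_3>0$ such that $D\cap B(x,s)$
contains a ball $B(x',2c_3s)$ whenever $x\in D$ and $s$ is small. On
$B(x',c_3s)$ the distance to $\pa D$ is at least $c_3s$. By (1.7) and Lemma 1,
with $\eta$ a small multiple of $s$, we have $\mu\ge cs$ on at least half of
$B(x',c_3s)$. Hence
$$
|\{z\in D\cap B(x,s);\ \mu(z)\ge cs\}|\ge cs^n.
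$$
The function $h$ and its Lipschitz constant are uniformly bounded. If
$h(x)\ne0$, we can thus take $s=c_4|h(x)|$ with a small constant $c_4$, so that
$|h|\ge|h(x)|/2$ on $D\cap B(x,s)$. It follows that
$$
|h(x)|\le C\,\MM\big(1_D\min\{|h|,\mu\}\big)(x),\quad x\in D.
$$
The maximal inequality in $L^{4\alpha}(\R^n)$ and (3.6) now prove Theorem 1.
\qed

\head{Proof of the Corollary.}
Theorem 1, applied to balls in $\Om(H_1)$, gives $H_1=H_2$ there. Let
$(y,t)\in\Sigma$ with $y\in\Gamma$. Then $\ga_1((0,t])\subset\Om(H_1)$, so
$\ga_2=\ga_1$ on $[0,t]$. Since $g=0$, we get $q=0$, that is,
$p_1(\ga_1(t))=p_2(\ga_1(t))$. \qed

\section{Proof of Theorem 2}

Only $f=p_1-p_2$ remains to be estimated. We keep the notation of Section 3,
with $4\alpha=2$, and consider Case 1 of the Third Step. Since
$b\in C^{1,1/2}$, (2.2) gives
$$
|q|\le|g|+C\big(|\dot\xi|+|\xi|^{1/2}\big).
$$
Moreover $|f(\ga_1)|\le|q|+M|\xi|$, and $\xi$ is bounded. Both parts of
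Proposition 2 and (3.1) therefore yield
$$
\int_0^\ell|f(\ga_1)|^2dt
\le C\int_0^\ell\big(|g|^2+|\dot\xi|^2+|\xi|\big)dt\le CE(y).
$$
This is (3.4) with $f$ in place of $h$. The bound (3.5) does not involve $h$,
so (3.3) and (3.6) hold for $f$ as well. The Fourth Step uses only that $h$ is
uniformly bounded and Lipschitz, which is also true of $f$. \qed

\section{Proof of Theorem 3}

For (i)--(iii) we extend the $a_k$ to $C^1$ functions on $\R^n$. Let $\Psi$ be
a $C^2$ diffeomorphism of $\R^n$ which is the identity outside $B$, and put
\begin{equation}
H_2=\big((\nabla\Psi)H_1\big)\circ\Psi^{-1}.\tag{5.1}
\end{equation}
Then $a_k(x-tH_1)$ and $a_k(\Psi(\Psi^{-1}(x)-tH_1))$ are $C^1$ solutions for
$H_1$ and $H_2$ respectively. At $y\in\pa\Om$ they differ by
$(a_k\circ\Psi-a_k)(y-tH_1)$. Hence
\begin{equation}
d(H_2)\le C\sum_{k=1}^m\|\nabla(a_k\circ\Psi-a_k)\|_{L^\infty(B)}.\tag{5.2}
\end{equation}
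If $\Psi\ne\mathrm{id}$, then $H_2\ne H_1$, because $\Psi-\mathrm{id}$ has
compact support and so cannot be constant in the direction $H_1$.

\head{Proof of (i).}
Take at least $c\ep^{-n}$ disjoint balls $B(x_i,\ep)\subset B$. As $m<n$, there
is a unit vector $w_i$ orthogonal to $\nabla a_1(x_i),\dots,\nabla a_m(x_i)$.
With a nonzero $\chi\in C_0^\infty(B(0,1))$, put
$$
\Psi(x)=x+\eta\ep^2\sum_i\chi\Big(\frac{x-x_i}\ep\Big)w_i,
$$
and define $H_2^\ep$ by (5.1). Then $\|H_2^\ep-H_1\|_{C^1}\le C\eta$, so
$H_2^\ep\in\HH$ for a small fixed $\eta>0$. On $B(x_i,\ep)$ we have
$H_2^\ep\circ\Psi-H_1=\eta\ep(H_1\cdot\nabla\chi)w_i$, which gives
$\|H_2^\ep-H_1\|_{L^2(B)}\ge c\ep$. On the same ball,
\begin{align*}
\nabla(a_k\circ\Psi-a_k)
&=\big((\nabla a_k)\circ\Psi-\nabla a_k\big)
+\eta\ep\,\big[w_i\cdot\big((\nabla a_k)\circ\Psi-\nabla a_k(x_i)\big)\big]
\nabla\chi\\
&=O(\ep^{2\alpha})+O(\ep^{1+\alpha}).
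\end{align*}
By (5.2), $d(H_2^\ep)\le C\ep^{2\alpha}$.

\head{Proof of (ii) and (iii).}
Let $m'<n$ be the maximal rank of $(\nabla a_1,\dots,\nabla a_m)$ on $B$. Near
a point where it is attained, we complete $m'$ of the $a_k$ by $n-m'$ linear
functions to a chart $z=\Theta(x)$ from an open subset of $B$ onto a cube. The
chart is as regular as the $a_k$. By maximality of the rank, every
$a_k\circ\Theta^{-1}$ is independent of $z_n$. Take a nonzero smooth $\chi$
with compact support in the cube, and put
$$
\Psi(x)=\Theta^{-1}\big(\Theta(x)+(0,\dots,0,\eta\chi(\Theta(x)))\big),
$$
extended by the identity. Then $a_k\circ\Psi=a_k$ for all $k$, and
$\Psi\ne\mathrm{id}$.

If the $a_k$ are $C^2$, then $\Psi\to\mathrm{id}$ in $C^2$ as $\eta\to0$. So
$H_2\in\HH$ for small $\eta$, and (5.2) proves (iii).

If the $a_k$ are $C^{1,1}$, then $\Psi\in C^{1,1}$ and $\Psi\to\mathrm{id}$ in
$C^1$. Fix a small $\eta$ and mollify $\Psi-\mathrm{id}$. We obtain smooth
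diffeomorphisms $\Psi_\ep\to\Psi$ in $C^1$, with uniformly bounded second
derivatives. The associated fields $H_2^\ep$ lie in $\HH$ for large $M$, and
they converge uniformly to the field (5.1), which differs from $H_1$. By
(5.2), $d(H_2^\ep)\to0$. This proves (ii).

\head{Proof of (iv).}
Let $\oOm\subset(-R,R)^n$, and let $(i_k,z_k)$, $k\ge1$, enumerate without
repetition the set $\{1,\dots,n\}\times(\mathbb Q\cap(-R,R))$. We now take
$a=\exp b$ with
$$
b(x)=\frac12\sum_{k\ge1}\frac1{k!}\,(x_{i_k}-z_k)_+^2,
\qquad b\in C^{1,1}(\oOm).
$$
Suppose that the data agree, and let $(y,t)\in\Sigma$ with $y\in\Gamma$. The
first two steps of Section 3 hold for any $b\in C^1(\oOm)$. With $D$ a small
ball about $X(y,t)$, they give $\ell>0$ and $g=0$ on $[0,\ell]$. It suffices to
prove
\begin{equation}
\ga_1=\ga_2\quad\mbox{on }[0,\ell].\tag{5.3}
\end{equation}
Indeed, (5.3) and the maximality of $\ell$ imply $\ell\ge t$. Then $\dot\xi=0$
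and $q=0$ give $H_1=H_2$ and $p_1=p_2$ at $X(y,t)$.

Suppose that (5.3) fails. Choose a compact interval $I$ on which
$\dot\xi\ne0$, and on which each component of $\xi$, $\dot\ga_1$ and
$\dot\ga_2$ vanishes either identically or nowhere. Call the component
$\ga_{j,i}$ active if $\xi_i\ne0$ and $\dot\ga_{j,i}\ne0$ on $I$. At least one
component is active. The active components are strictly monotone and satisfy
$L^{-1}\le\dot\ga_{j,i}^2\le L$ for some $L$. After shrinking $I$, none of them
takes a value $z_k$ with $k\le2nL^2$.

Choose an interior point $t_*$ of $I$ at which some active component is
rational. The curves are $C^2$ and $q$ is $C^1$, so $g$ has one-sided
derivatives at $t_*$. The right one minus the left one equals
$$
\sum_{j=1}^2(-1)^{j-1}\sum_{k:\ \ga_{j,i_k}(t_*)=z_k}
\frac1{k!}\,|\dot\ga_{j,i_k}(t_*)|\,\dot\ga_{j,i_k}(t_*).
$$
Terms from inactive components vanish or cancel in pairs. Between $1$ and $2n$
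terms remain. Their indices $k$ are distinct, since $\xi_i\ne0$ for active
components, and they all exceed $2nL^2$. If $k$ is the smallest index, its
term has modulus at least $1/(L\,k!)$. The others add up to at most
$2nL/(k+1)!<1/(L\,k!)$. So the sum is not zero, which contradicts $g=0$. \qed

\section{Closing remarks}

We finish with two extensions of the class of initial values.

\head{\S 6.1. Dense and generic initial values.}

Let $b$ be as in (1.6), $b_0\in C^2(\oOm)$ and $\eta>0$. For the initial value
$\exp(b_0+\eta b)$, the function $\eta^{-1}\pa_t\log(u_1/u_2)$ again has the
form (2.2). The contribution of $b_0$ is Lipschitz in $t$ and can be absorbed
into $q$ by enlarging $K$, since $\omega(s)\ge cs$ on bounded intervals. Thus
Theorems 1 and 2 hold for a set of initial values which is dense among positive
$C^1$ functions. Uniqueness even holds generically.

\head{Proposition 3.}
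{\it Given $\PP$, there is a dense $G_\delta$ set of $f\in C^1(\oOm)$ such that
the Corollary holds with $a=\exp f$, for all $M,\delta_0,\Gamma$ and $T$.}

\head{Proof.}
For an integer $i\ge1$, let $\mathcal F_i$ consist of those $f$ for which there
are curves $\ga_1,\ga_2:[0,1/i]\to\oOm$ with $|\dot\ga_1\pm\dot\ga_2|\ge1/i$
such that (2.1) holds with
$$
K=i,\qquad\delta_0=1/i,\qquad q=-\frac d{dt}\big(f(\ga_1)-f(\ga_2)\big).
$$
By the Arzel\`a--Ascoli theorem, $\mathcal F_i$ is closed. By Proposition 1,
applied on a short subinterval, it contains none of the functions
$b_0+\eta b$. So it is nowhere dense.

Let $f\notin\bigcup_i\mathcal F_i$ and suppose that the data agree. Then
$\dot\ga_2=\pm\dot\ga_1$ at each point of $[0,\ell]$. The sign is constant by
continuity, and it is $+$ at $t=0$ by (1.3). This gives (5.3), and we conclude
as in Section 5. \qed

\head{\S 6.2. Smoother fields and smoother initial values.}

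The threshold $C^2$ in Theorem 3 reflects the $C^1$ regularity of the fields.
For $C^m$ fields it moves to $C^{m+1}$.

\head{Proposition 4.}
{\it Let $m\ge2$ be an integer and $\frac12\le\alpha<1$. There is a positive
$a\in C^{m,\alpha}(\oOm)$ such that Theorem 1 and the Corollary hold for
$H_j\in\HH$ and $p_j$ in bounded subsets of $C^m(\oOm)$, with the data norm
replaced by $\|u_1-u_2\|_{H^m(0,T;L^2(\Gamma))}$. For $p=0$, fewer than $n$
initial values in $C^{m+1}(\oOm)$ never give uniqueness among $C^m$ fields.}

\head{Proof.}
Take $\la_k=\La^k$ and $a=\exp b$, where
$$
b(x)=\sum_{k\ge1}A_k\la_k^{-m}\cos\Big(\la_ke_k\cdot x-\frac{m\pi}2\Big).
$$
The curves $\ga_j$ are bounded in $C^{m+1}$. On $[0,\ell]$ the chain rule
gives
$$
\tilde g:=\pa_t^m\log\frac{u_1}{u_2}
=\sum_{k\ge1}A_k\sum_{j=1}^2(-1)^{j-1}(e_k\cdot\dot\ga_j)^m
\cos(\la_ke_k\cdot\ga_j)+\tilde q.
$$
Here $\tilde q$ is uniformly Lipschitz, since it involves derivatives of $b$
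and $p_j$ of order at most $m-1$, and of $\ga_j$ of order at most $m$.

We repeat the proof of Proposition 1 for $\tilde g$, with the same $\psi$. The
non-oscillating term is now $\frac12A_k(e\cdot\dot\ga_1)^{m+1}$. It has
constant sign and modulus at least $\frac12(\kappa V/2)^{m+1}A_k$. The leading
errors in (2.8) and (2.9) become $C(m,\kappa)\La^{\alpha-1}V^{m+1}A_k$, and the
other errors keep their form. So Proposition 1 holds for $\tilde g$ if $\La$ is
large in terms of $m,\kappa,\alpha$, and Proposition 2 (i) follows. Also (3.1)
holds for $\tilde g$ with $E(y)=\|(u_1-u_2)(y,\cdot)\|^2_{H^m(0,T)}$. The rest
of Section 3 applies unchanged.

For the last assertion, the proof of Theorem 3 (iii) gives $\Psi\in C^{m+1}$,
and hence $H_2\in C^m$. \qed

\begin{thebibliography}{99}

\bibitem{At} J. T. Ator, Image-velocity sensing with parallel-slit reticles,
J. Opt. Soc. Am. {\bf 53} (1963), 1416--1422.

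\bibitem{BY} J. Botvinick-Greenhouse and Y. Yang, On the unique recovery of
transport maps and vector fields from finite measure-valued data,
arXiv:2604.07671.

\bibitem{BK} A. L. Bukhgeim and M. V. Klibanov, Global uniqueness of a class of
multidimensional inverse problems, Soviet Math. Dokl. {\bf 24} (1981),
244--247.

\bibitem{CFGY} P. Cannarsa, G. Floridia, F. G\"olgeleyen and M. Yamamoto,
Inverse coefficient problems for a transport equation by local Carleman
estimate, Inverse Problems {\bf 35} (2019), 105013.

\bibitem{CFY} P. Cannarsa, G. Floridia and M. Yamamoto, Carleman estimate with
piecewise weight and applications to inverse problems for first-order transport
equations, arXiv:2507.17675.

\bibitem{FK} A. Feizmohammadi and Y. Kian, Global recovery of a time-dependent
coefficient for the wave equation from a single measurement, arXiv:2002.11598.

\bibitem{FT1} G. Floridia and H. Takase, Inverse problems for first-order
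hyperbolic equations with time-dependent coefficients, J. Differential
Equations {\bf 305} (2021), 45--71.

\bibitem{FT2} G. Floridia and H. Takase, Local H\"older stabilities for inverse
problems of first-order hyperbolic equations, arXiv:2207.10344.

\bibitem{GO} P. Gaitan and H. Ouzzane, Inverse problem for a free transport
equation using Carleman estimates, Appl. Anal. {\bf 93} (2014), 1073--1086.

\bibitem{GY} F. G\"olgeleyen and M. Yamamoto, Stability for some inverse
problems for transport equations, SIAM J. Math. Anal. {\bf 48} (2016),
2319--2344.

\bibitem{Ha} G. H. Hardy, Weierstrass's non-differentiable function, Trans.
Amer. Math. Soc. {\bf 17} (1916), 301--325.

\bibitem{HLO} T. Helin, M. Lassas and L. Oksanen, An inverse problem for the
wave equation with one measurement and the pseudorandom source, Anal. PDE
{\bf 5} (2012), 887--912.

\bibitem{KLLY} Y. Kian, Z. Li, Y. Liu and M. Yamamoto, Unique determination of
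several coefficients in a fractional diffusion(-wave) equation by a single
measurement, arXiv:1907.02430.

\bibitem{Ro} V. G. Romanov, Inverse Problems of Mathematical Physics, VNU
Science Press, Utrecht, 1987.

\bibitem{St} E. M. Stein, Singular Integrals and Differentiability Properties
of Functions, Princeton University Press, Princeton, 1970.

\end{thebibliography}

\end{document}
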